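# Two solutions without a potential for a degenerate problem with variable exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mihăilescu and Rădulescu proved that the Dirichlet problem $-\operatorname{div}a(x,\nabla u)=\lambda(u^{\gamma-1}-u^{\beta-1})$, with $1<\beta<\gamma<p^-$, has two nontrivial nonnegative solutions for large $\lambda$. They assume that $a$ is the gradient of a uniformly convex potential with $p(x)$-growth and that $p^+<\min\{N,Np^-/(N-p^-)\}$. We remove both assumptions. The conclusion holds for Leray–Lions operators $a(x,u,\nabla u)$ on any bounded open set, provided the measurable exponent $p$ is continuous at one point. Moreover, a single connected set of solutions contains two solutions for every large $\lambda$. For potential operators, measurability of $p$ suffices. We show that the number two and the condition $\gamma<p^-$ are optimal. We also show that, even for the $p(x)$-Laplacian with smooth data, the set of $\lambda$ admitting a nontrivial solution need not be an interval.

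## 1. Introduction

### Previous results

Consider
$$
-\operatorname{div}a(x,\nabla u)=\lambda(u^{\gamma-1}-u^{\beta-1}),\quad u\ge0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}
$$
Extending a result of Perera [P] for the $p$-Laplacian, Mihăilescu and Rădulescu [MR] obtained two nontrivial solutions for large $\lambda$ when $1<\beta<\gamma<p^-$. Besides conditions (a1)–(a3) below, they assume that:

- $N\ge3$, $\Omega$ is smooth, and $p$ is Hölder continuous;
- $a=\nabla_\xi A$ is continuous, $A$ is uniformly convex of order $p(x)$, and $a\cdot\xi\le p(x)A$;
- $p^+<\min\{N,Np^-/(N-p^-)\}$.

Mihăilescu and Repovš [MRe] proved the Orlicz–Sobolev analogue under the corresponding restriction on the growth indices.

The most general operators I know of in a theorem of this type are those of Ho and Sim [HS, §4.2]. They allow continuous $p$, Lipschitz domains, weights and general sublinear reactions, and they drop uniform convexity. They still need a potential. For the second solution they also need $p^+$ to lie below the critical Sobolev exponent at every point, and $f(x,t)=o(|t|^{p^+-1})$ at $0$.

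For the $p(x)$-Laplacian with smooth data, regularity theory provides further tools. Fan [F] compares $C^1$ and Sobolev local minimizers, which offers a way around the exponent restriction in that special case. Ho, Kim and Sim [HKS] treat sign-changing reactions with $p\in C^1(\overline\Omega)$.

All these results concern potential operators with continuous exponents.

### Setting

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be any nonempty bounded open set. Let $p$ be measurable, with essential bounds $1<p^-\le p^+<\infty$. As in [MR], $E$ is the closure of $C_c^\infty(\Omega)$ in the Luxemburg norm $\|u\|=|\nabla u|_{p(\cdot)}$. We study
$$
-\operatorname{div}a(x,u,\nabla u)=\lambda f(x,u),\qquad u\in E,\quad u\ge0. \tag{2}
$$
Solutions are weak solutions, with test functions in $E$. Put
$$
\Sigma=\{(\lambda,u)\in(0,\infty)\times E:\ u\ne0\text{ solves (2)}\}.
$$

The field $a$ is a Carathéodory function satisfying, for some $L,\nu>0$:

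- **(a1)** $|a(x,t,\xi)|\le L(1+|\xi|^{p(x)-1})$;
- **(a2)** $a(x,t,\xi)\cdot\xi\ge\nu|\xi|^{p(x)}$;
- **(a3)** $(a(x,t,\xi)-a(x,t,\xi'))\cdot(\xi-\xi')>0$ for $\xi\ne\xi'$.

One example is $c(x,t)|\xi|^{p(x)-2}\xi$, with $c$ between two positive constants. Another is $|\xi|^{p(x)-2}\xi+R(x)\xi$, with $p\ge2$ and $R$ a bounded measurable skew-symmetric matrix.

The reaction $f$ is a Carathéodory function, bounded on each set $\Omega\times[0,M]$, with $f(x,t)=0$ for $t\le0$. We write $F(x,t)=\int_0^tf(x,s)\,ds$ and assume, uniformly in $x$:

- **(f1)** $f(x,t)/t^{p^--1}\to0$ as $t\to\infty$;
- **(f2)** $\limsup_{t\downarrow0}f(x,t)/t^{p^+-1}\le0$.

These hypotheses are in force in Theorems 1 and 2 and in Sections 2–4.

### New results

**Theorem 1 (no potential).** *Suppose there are a ball $B'\subset\Omega$ and numbers $1<r\le q$ such that $r\le p\le q$ a.e. in $B'$ and*
$$
\frac{f(x,t)}{t^\kappa}\to+\infty\quad\text{as }t\to\infty,\text{ uniformly in }B',\qquad \kappa=\frac{q-r}{r-1}. \tag{f3}
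$$
*Then (2) has no nontrivial solution for small $\lambda>0$. There are $\Lambda>0$ and a connected component $\mathcal C$ of $\Sigma$ which, for every $\lambda\ge\Lambda$, contains two distinct points $(\lambda,u_\lambda)$ and $(\lambda,v_\lambda)$. On the concentric ball $B$ of half the radius,*
$$
\lambda^{-1/(q-1)}u_\lambda\to\infty,\qquad \lambda^{-1/(q-1)}v_\lambda\to0\qquad\text{in measure as }\lambda\to\infty. \tag{3}
$$

**Theorem 2 (arbitrary measurable exponent).** *Suppose $a=\nabla_\xi A(x,\xi)$ with $A(x,0)=0$, and $\int F(x,u)>0$ for some $u\in E$. Put*
$$
\lambda_E=\inf\left\{\frac{\int A(x,\nabla u)}{\int F(x,u)}:\ u\in E,\ \int F(x,u)>0\right\}.
$$
*Then $\lambda_E>0$, and there is $\varepsilon>0$ such that (2) has at least two nontrivial solutions for every $\lambda>\lambda_E-\varepsilon$.*

The argument of [MR] needs a function of negative energy, so it reaches only $\lambda>\lambda_E$.

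**Corollary 3.** *Let $1<\beta<\gamma<p^-$, and let $a(x,\xi)$ satisfy (a1)–(a3). Suppose that either $p$ is continuous at one point of $\Omega$, or $a$ has a potential. Then, for all large $\lambda$, problem (1) has two distinct nontrivial solutions $v\le u$.*

Thus all three additional assumptions of [MR] listed above can be dropped, apart from continuity of $p$ at a single point.

The next two theorems rule out three natural strengthenings. Their operators satisfy all the structure conditions (A1)–(A5) of [MR]; uniform convexity follows from Clarkson's inequality.

**Theorem 4 (optimality).** *Let $\Omega=(-1,1)$, let $p\ge2$ be constant, let $1<\beta<\min\{p,\gamma\}$, and let $a(\xi)=|\xi|^{p-2}\xi+|\xi|^{\beta-2}\xi$. For all large $\lambda$, problem (1) has exactly two nontrivial solutions if $\gamma<p$, and exactly one if $\gamma\ge p$.*

**Theorem 5 (no sharp threshold).** *Let $N\ge1$ and $1<\beta<\gamma$. There are a smooth bounded domain $\Omega\subset\mathbb R^N$, an exponent $p\in C^\infty(\overline\Omega)$ with $p^-=\gamma+1$, and numbers $0<\lambda_1<\lambda_2$ with the following property. For $a=|\xi|^{p(x)-2}\xi$, problem (1) has a nontrivial solution at $\lambda_1$, none at $\lambda_2$, and at least two for all large $\lambda$.*

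To my knowledge these results are new. I leave open whether Corollary 3 holds when $a$ has no potential and $p$ oscillates so strongly in every ball that (f3) fails. Weighted operators are not considered.

Two estimates drive the existence proofs. Lemma 6 isolates the zero solution with no relation between $p^+$ and $p^-$. Lemma 9 replaces the energy: it shows that a solution is either large on most of $B$ or small on most of $B$. The idea of that lemma goes back to De Giorgi's intermediate-value lemma. Obtaining pairs of solutions by degree theory is classical; see Rabinowitz [R].

## 2. Preliminaries

The space $E$ is separable and reflexive, and embeds continuously in $W_0^{1,p^-}(\Omega)$, hence compactly in $L^{p^-}(\Omega)$. The modular
$$
\rho(u)=\int_\Omega|\nabla u|^{p(x)}
$$
lies between $\|u\|^{p^-}$ and $\|u\|^{p^+}$. These facts need only measurability of $p$; see [KR].

If $g$ is Lipschitz and piecewise affine with $g(0)=0$, then $g(u)\in E$ for all $u\in E$. Indeed, take $u_n\in C_c^\infty$ tending to $u$, and smooth $g_n\to g$ uniformly with $g_n(0)=0$ and $|g_n'|\le C$. Then $g_n(u_n)$ is bounded in $E$ and tends to $g(u)$ in $L^{p^-}$, so reflexivity applies.

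Poincaré's inequality and (f1) give, for every $\varepsilon>0$,
$$
\int|u|^{p^-}\le C(1+\rho(u)),\qquad |f(x,t)|\le\varepsilon|t|^{p^--1}+C_\varepsilon. \tag{4}
$$

**Lemma 6.** *Let $h(x,t)$ be either $tf(x,t)$ or $F(x,t)$. For all $u\in E$ and $\varepsilon>0$,*
$$
\int h(x,u)\le C\rho(u),\qquad \int h(x,u)\le\varepsilon\rho(u)+C_\varepsilon\rho(u)^{1+1/N}.
$$

*Proof.* Put $\psi(t)=\min\{t^{p^-},t^{p^+}\}$ and $\Psi(t)=\int_0^t\psi(s)s^{-1}ds$. Then $\Psi$ is convex and increasing, and
$$
\psi(t)/p^+\le\Psi(t)\le\psi(t)\le t^{p(x)}.
$$
After a translation, $\Omega\subset\{0<x_1<d\}$ with $d\ge1$. For $u\in C_c^\infty(\Omega)$, Jensen's inequality gives
$$
\Psi(|u(x)|)\le\frac1d\int_0^d\Psi\big(d\,|\nabla u(t,x_2,\dots,x_N)|\big)\,dt.
$$
Integrate over the slab and use Fatou's lemma to pass to general $u\in E$. This yields
$$
\int\psi(|u|)\le p^+d^{p^+}\rho(u). \tag{5}
$$
By (f1) and (f2), $h(x,t)\le C\psi(|t|)$, so the first estimate follows.

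Let $s=p^-(1+1/N)$. Then $W_0^{1,p^-}\subset L^s$ in every dimension. By (f1) and (f2), for each $\varepsilon>0$ there is $\delta\in(0,\frac12)$ with
$$
h(x,t)\le\varepsilon\psi(|t|)+C_\varepsilon(t-\delta)_+^s.
$$
Here the first term covers $t\le2\delta$ and the second covers $t>2\delta$. For $w=(u-\delta)_+$, estimate (5) gives
$$
\int|\nabla w|^{p^-}\le\rho(u)+|\{u>\delta\}|\le(1+C\delta^{-p^+})\rho(u).
$$
Sobolev's inequality now gives $\int w^s\le C_\delta\,\rho(u)^{1+1/N}$. Together with (5), this proves the second estimate. ∎

The next lemma is the classical Leray–Lions argument.

**Lemma 7.** *Suppose $w_n\to w$ a.e., $v_n\rightharpoonup v$ in $E$, and*
$$
\limsup_n\int a(x,w_n,\nabla v_n)\cdot\nabla(v_n-v)\le0.
$$
*Then $v_n\to v$ in $E$.*

*Proof.* By dominated convergence, $a(x,w_n,\nabla v)\to a(x,w,\nabla v)$ in $L^{p'(\cdot)}$. Hence the nonnegative functions
$$
d_n=\big(a(x,w_n,\nabla v_n)-a(x,w_n,\nabla v)\big)\cdot\nabla(v_n-v)
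$$
tend to $0$ in $L^1$, and a.e. along a subsequence. By (a1), (a2) and Young's inequality,
$$
\tfrac\nu2|\nabla v_n|^{p(x)}\le d_n+C(1+|\nabla v|^{p(x)}).
$$
So for a.e. $x$ the sequence $\nabla v_n(x)$ is bounded, and by (a3) its only limit point is $\nabla v(x)$. The same inequality shows that $|\nabla v_n|^{p(x)}$ is uniformly integrable. Vitali's theorem gives $\rho(v_n-v)\to0$. The argument applies to every subsequence, so the whole sequence converges. ∎

For $\lambda,\tau\ge0$ and $w\in E$, the Browder–Minty theorem gives a unique $v=T(\lambda,\tau,w)\in E$ with
$$
-\operatorname{div}a(x,w,\nabla v)=\lambda\big(f(x,w)+\tau\big).
$$
By (a2), $T(0,\tau,\cdot)=0$.

**Lemma 8.**

1. *The map $T$ is continuous and sends bounded sets to relatively compact sets.*
2. *Fixed points of $T(\lambda,\tau,\cdot)$ are nonnegative. They are bounded in $E$ when $(\lambda,\tau)$ is bounded.*
3. *There is $\lambda_0>0$ with $\lambda\ge\lambda_0$ on $\Sigma$. For each $b$, the set $X_b=\{(\lambda,u)\in\Sigma:\lambda\le b\}$ is compact.*

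*Proof.* (1) Let $(\lambda_n,\tau_n)\to(\lambda,\tau)$ and $w_n\rightharpoonup w$. Along a subsequence, $w_n\to w$ in $L^{p^-}$ and a.e. By (4), the right-hand sides converge in $E^*$. By (a2), $v_n=T(\lambda_n,\tau_n,w_n)$ is bounded, so we may assume $v_n\rightharpoonup v$. Testing with $v_n-v$ and applying Lemma 7 gives $v_n\to v$. Passing to the limit in the equation gives $v=T(\lambda,\tau,w)$. This proves both assertions.

(2) Testing with $\min\{u,0\}$ gives $u\ge0$. Testing with $u$ and using (4) with small $\varepsilon$ bounds $\rho(u)$.

(3) On $\Sigma$ we have $0<\nu\rho(u)\le\lambda\int uf(x,u)$. The first estimate of Lemma 6 bounds $\lambda$ away from $0$. The second bounds $\rho(u)$ away from $0$ on $X_b$. So $X_b$ is closed in $[0,b]\times E$, and it is compact by parts 1 and 2. ∎

## 3. Proof of Theorem 1

For $\lambda\ge1$ put
$$
K=\lambda^{1/(q-1)},\qquad \theta(t)=\min\{1,(t-1)_+\},\qquad \Phi(\lambda,u)=\frac1{|B|}\int_B\theta(u/K).
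$$
The function $\Phi$ is continuous on $[1,\infty)\times E$ and takes values in $[0,1]$.

**Lemma 9 (gap lemma).** *The following hold uniformly over all $\tau\ge0$ and all fixed points $u=T(\lambda,\tau,u)$.*

1. *For each $M\ge2$, $\ K^\kappa\,|B\cap\{K/M\le u\le MK\}|\to0$ as $\lambda\to\infty$.*
2. *$\min\{\Phi(\lambda,u),1-\Phi(\lambda,u)\}\to0$ as $\lambda\to\infty$.*
3. *$\tau\,(1-\Phi(\lambda,u))\le C$ for all $\lambda\ge1$.*

*Proof.* Fix $\eta\in C_c^\infty(B')$ with $0\le\eta\le1$ and $\eta=1$ on $B$. Put
$$
\zeta=2MK\eta,\qquad \varphi=(\zeta-u)_+\in E,\qquad V=\{u<\zeta\}.
$$
Since $u\ge0$, we have $V\subset B'$ and $0\le\varphi\le2MK$. By (f3), the negative part $f_-$ is bounded on $B'\times[0,\infty)$. Testing with $\varphi$ and using (a1), (a2) and Young's inequality gives
$$
\begin{aligned}
\nu\int_V|\nabla u|^{p(x)}+\lambda\int(f_+(x,u)+\tau)\varphi
&\le L\int_V(1+|\nabla u|^{p(x)-1})|\nabla\zeta|+\lambda\int f_-(x,u)\varphi\\
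&\le\frac\nu2\int_V|\nabla u|^{p(x)}+C_M(K^q+\lambda K).
\end{aligned}
$$
Now $\lambda K=K^q\ge1$, and $\varphi\ge MK$ on $B\cap\{u\le MK\}$. Therefore
$$
\int_{B\cap\{u\le MK\}}|\nabla u|^r\le C_MK^q,\qquad
\int_{B\cap\{u\le MK\}}\big(f_+(x,u)+\tau\big)\le C_M. \tag{6}
$$
By (f3), $K^{-\kappa}f(x,t)\to\infty$ uniformly for $x\in B$ and $t\ge K/M$. So the second inequality in (6) gives part 1. With $M=2$ it also gives part 3, because $(1-\Phi)|B|\le|B\cap\{u\le2K\}|$.

For part 2, put $w=\theta(u/K)$ and $S=B\cap\{K<u<2K\}$. By Hölder's inequality, (6) and part 1,
$$
\int_B|\nabla w|=\frac1K\int_S|\nabla u|\le CK^{q/r-1}|S|^{1-1/r}=C\big(K^\kappa|S|\big)^{1-1/r}\to0.
$$
On $B\setminus S$ the function $w$ takes only the values $0$ and $1$. Poincaré's inequality on $B$ gives
$$
(|B|-|S|)\min\{\Phi,1-\Phi\}\le\int_B|w-\Phi|\le C\int_B|\nabla w|\to0.
$$
Since $|S|\to0$, part 2 follows. ∎

Choose $\Lambda\ge1$ so that $\Phi\ne\frac12$ at every fixed point with $\lambda\ge\Lambda$ and $\tau\ge0$. For $\lambda\ge\Lambda$, split the slice of $\Sigma$ at $\lambda$ into $\Sigma_\lambda^+$, where $\Phi>\frac12$, and $\Sigma_\lambda^-$, where $\Phi<\frac12$. For $c\ge\Lambda$, both sets $\bigcup_{\lambda\ge c}\Sigma_\lambda^\pm$ are closed in $\Sigma$.

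**Step 1: $\Sigma_\lambda^+$ has degree one.** Write $d(\lambda,\tau,U)$ for the Leray–Schauder degree $\deg(\mathrm{Id}-T(\lambda,\tau,\cdot),U,0)$. Fix $\lambda\ge\Lambda$. By Lemma 9(3), there is $\tau_0$ such that all fixed points of $T(\lambda,\tau_0,\cdot)$ have $\Phi>\frac12$.

Let $U\subset E$ be an open ball about $0$ containing all fixed points with parameters in $[0,\lambda]\times[0,\tau_0]$. Put
$$
U^+=\{u\in U:\Phi(\lambda,u)>\tfrac12\},\qquad U^-=\{u\in U:\Phi(\lambda,u)<\tfrac12\}.
$$
Deforming $\lambda$ to $0$ gives $d(\lambda,0,U)=1$. For $0\le\tau\le\tau_0$ there is no fixed point on $\partial U^-$, so
$$
d(\lambda,0,U^-)=d(\lambda,\tau_0,U^-)=0.
$$
By additivity,
$$
d(\lambda,0,U^+)=1. \tag{7}
$$

The remaining steps use Whyburn's lemma [W]: if no component of a compact metric space meets both of two disjoint closed sets $A^+$ and $A^-$, then the space is a disjoint union of compact sets $Z^+\supset A^+$ and $Z^-\supset A^-$.

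For $b\ge\Lambda$, call a compact connected subset of $X_b$ a *$b$-bridge* if it meets both $\Sigma_b^+$ and $\Sigma_b^-$.

**Step 2: a $b$-bridge exists for every $b\ge\Lambda$.** Otherwise $X_b=Z^+\sqcup Z^-$ with $Z^\pm\supset\Sigma_b^\pm$ compact. The set $Z^+$ has positive distance from
$$
Z^-\cup([0,b]\times\{0\})\cup(\{0\}\times E).
$$
Let $O$ be a sufficiently small open neighbourhood of $Z^+$ in $[0,b]\times E$. Its relative boundary contains no fixed point with $\tau=0$. Its slice $O_0$ is empty, and the fixed points in its slice $O_b$ are exactly those of $\Sigma_b^+$. Generalized homotopy invariance, excision and (7) give
$$
0=d(0,0,O_0)=d(b,0,O_b)=1,
$$
a contradiction.

**Step 3: if $\Lambda\le c\le b$, every $b$-bridge $Y$ contains a $c$-bridge.** Otherwise $Y\cap X_c=Z^+\sqcup Z^-$ with $Z^\pm\supset Y\cap\Sigma_c^\pm$ compact. The two sets
$$
Z^\pm\cup\Big(Y\cap\bigcup_{\lambda\ge c}\Sigma_\lambda^\pm\Big)
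$$
are then nonempty, compact and disjoint, and they cover $Y$. This contradicts connectedness.

**Step 4: one component serves for all $\lambda$.** For $n\ge0$, let $Y_n$ be the set of points of $X_\Lambda$ whose component in $X_{\Lambda+n}$ is a $(\Lambda+n)$-bridge.

Each $Y_n$ is closed. Indeed, suppose the component of a point misses one of the sets $\Sigma_{\Lambda+n}^\pm$. By Whyburn's lemma, the point has an open and closed neighbourhood in $X_{\Lambda+n}$ missing that set, and this neighbourhood is disjoint from $Y_n$.

Steps 2 and 3 give nested bridges at the levels $\Lambda+n,\Lambda+n-1,\dots,\Lambda$. Every point of the smallest lies in $Y_0\cap\dots\cap Y_n$. By compactness of $X_\Lambda$, some point lies in every $Y_n$.

Let $\mathcal C$ be the component of that point in $\Sigma$. It contains bridges at arbitrarily high levels, and hence at every level $\lambda\ge\Lambda$, by Step 3. Choose
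$$
(\lambda,u_\lambda)\in\mathcal C\cap\Sigma_\lambda^+,\qquad (\lambda,v_\lambda)\in\mathcal C\cap\Sigma_\lambda^-.
$$
By Lemma 9(2), $|B\cap\{u_\lambda\le K\}|\to0$ and $|B\cap\{v_\lambda\ge2K\}|\to0$. Together with Lemma 9(1), for arbitrary $M$, this gives (3). Nonexistence for small $\lambda$ is Lemma 8(3). ∎

## 4. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Since $A(x,\xi)=\int_0^1a(x,t\xi)\cdot\xi\,dt$, we have
$$
\frac{\nu}{p^+}|\xi|^{p(x)}\le A(x,\xi)\le C(1+|\xi|^{p(x)}).
$$
So $\lambda_E>0$ by Lemma 6. By (a1) and (4), the functional
$$
I_\lambda(u)=\int A(x,\nabla u)-\lambda\int F(x,u)
$$
is $C^1$, coercive and bounded below. It satisfies the Palais–Smale condition by coercivity, the compact embedding in $L^{p^-}$ and Lemma 7. In particular it attains its minimum. Its critical points solve (2), by Lemma 8(2).

For each $b>0$, Lemma 6 gives $R\in(0,1)$ such that
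$$
I_\lambda(u)\ge\frac{\nu}{2p^+}\|u\|^{p^+}\qquad\text{for }\|u\|\le R,\ 0\le\lambda\le b. \tag{8}
$$
If $\lambda>\lambda_E$, the minimum of $I_\lambda$ is negative. By (8), the mountain pass theorem [AR] gives another critical point, with positive energy.

Now use (8) with $b=\lambda_E$, and put $h_0=\nu R^{p^+}/(2p^+)$. Take $\lambda_n\downarrow\lambda_E$. By Lemma 8(3), minimizers of $I_{\lambda_n}$ converge along a subsequence to some $u_0\ne0$ with $I_{\lambda_E}(u_0)\le0$. By (8), $\|u_0\|>R$. Choose $\varepsilon\in(0,\lambda_E)$ so that $I_\lambda(u_0)<h_0$ for $\lambda_E-\varepsilon<\lambda\le\lambda_E$.

For these $\lambda$, the mountain pass theorem gives a critical value at least $h_0$. On the other hand, the infimum of $I_\lambda$ over $\{\|u\|\ge R\}$ is less than $h_0$, while $I_\lambda\ge h_0$ on the boundary of that set. Ekeland's principle therefore gives a minimizing Palais–Smale sequence in its interior. A subsequence converges to a nonzero critical point with energy less than $h_0$. ∎

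The next lemma is a version of Tarski's fixed point argument.

**Lemma 10.** *Let $a=a(x,\xi)$, $1<\beta<\gamma<p^-$ and $\lambda>0$. Problem (1) has a solution $\bar u$, possibly zero, which lies above every nonnegative subsolution in $E$.*

*Proof.* For $0\le w\in L^{p^-}$, let $v=\mathcal Sw\in E$ be the unique solution of
$$
-\operatorname{div}a(x,\nabla v)+\lambda|v|^{\beta-2}v=\lambda w^{\gamma-1}.
$$
Testing with positive parts of differences shows that $\mathcal Sw\ge0$, that $\mathcal S$ preserves order, and that every nonnegative subsolution belongs to
$$
\mathcal P=\{w\in L^{p^-}:0\le w\le\mathcal Sw\}.
$$
For $w\in\mathcal P$ and $v=\mathcal Sw$ we have $\nu\rho(v)\le\lambda\int v^\gamma$. So $\mathcal P$ is bounded in $L^{p^-}$. Since $\mathcal S$ preserves order, $\mathcal P$ is stable under $\mathcal S$, finite maxima and increasing limits.

Choose an increasing sequence in $\mathcal P$ whose integrals tend to $\sup_{w\in\mathcal P}\int w$. Its limit $\bar u$ belongs to $\mathcal P$. For $w\in\mathcal P$, maximality of the integral forces $\max\{w,\bar u\}=\bar u$. In particular $\mathcal S\bar u\le\bar u$, so $\mathcal S\bar u=\bar u$. ∎

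*Proof of Corollary 3.* The function $f(t)=t_+^{\gamma-1}-t_+^{\beta-1}$ satisfies (f1) and (f2). On a small ball about a continuity point of $p$ we can take $\kappa<\gamma-1$, so Theorem 1 applies. If $a$ has a potential, Theorem 2 applies, because $\int F(t\eta)>0$ for nonzero $0\le\eta\in C_c^\infty$ and large $t$. In either case, take $u=\bar u$ and let $v$ be another nontrivial solution. ∎

## 5. Proof of Theorem 4

We use the classical time map. Let $m_0>1$ be the positive zero of $F(t)=t^\gamma/\gamma-t^\beta/\beta$. Put
$$
H(t)=\Big(1-\frac1p\Big)t^p+\Big(1-\frac1\beta\Big)t^\beta,\qquad G(y)=\frac1{H^{-1}(y)},\qquad e(y)=-\frac{yG'(y)}{G(y)}.
$$
Then $1/p\le e\le1/\beta$, and $e(y)\to1/p$ as $y\to\infty$. Hence
$$
k^{-1/\beta}G(y)\le G(ky)\le k^{-1/p}G(y)\qquad(k\ge1). \tag{9}
$$

**Reduction to a scalar equation.** Let $u$ be a nontrivial solution and $m=\max u$. Both $u$ and $a(u')$ are $C^1$. Since $H(|u'|)$ is the Legendre transform of the potential evaluated at $a(u')$, its derivative is $u'\,(a(u'))'$. Therefore
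$$
H(|u'|)+\lambda F(u)=\lambda F(m).
$$
Evaluating at $x=1$ gives $m\ge m_0$. If $m=m_0$, then $H(|u'|)\le\lambda u^\beta/\beta$. This gives $|u'|\le Cu$, and Gronwall's lemma forces $u=0$. Thus $m>m_0$.

Consequently $u'$ vanishes only where $u=m$. Each such point is a strict local maximum, because $f(m)>0$, so there is exactly one. It follows that
$$
\int_0^{u(x)}G\big(\lambda(F(m)-F(t))\big)\,dt=1-|x|,
$$
and that $m$ solves
$$
\Theta_\lambda(m):=m\int_0^1G(\lambda D(m,s))\,ds=1,\qquad D(m,s)=F(m)-F(ms). \tag{10}
$$
Conversely, each root $m>m_0$ of (10) defines a solution by the preceding formula. It remains to count the roots.

The quotient $D/(1-s)$ extends continuously to $[m_0,\infty)\times[0,1]$ and is positive except at $(m_0,0)$. With (9), this justifies differentiation under the integral for $m>m_0$:
$$
\frac{m\Theta_\lambda'(m)}{\Theta_\lambda(m)}=\int_0^1\big(1-e(\lambda D)\,Q\big)\,d\pi,\qquad
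Q=\frac{m\,\partial_mD}{D}=\gamma+\Big(\frac\gamma\beta-1\Big)\frac{m^\beta(1-s^\beta)}{D}. \tag{11}
$$
Here $\pi$ is the probability measure proportional to $G(\lambda D)\,ds$. Also $\Theta_\lambda\le\lambda^{-1/p}\Theta_1$ for $\lambda\ge1$. So $\Theta_\lambda\to0$ locally uniformly on $(m_0,\infty)$ as $\lambda\to\infty$.

**The case $\gamma\ge p$.** Here $eQ>1$, so $\Theta_\lambda$ is strictly decreasing. Since $G(-\lambda F(t))\ge c/t$ near $0$, Fatou's lemma gives $\Theta_\lambda(m)\to\infty$ as $m\downarrow m_0$. So there is exactly one root for large $\lambda$.

**The case $\gamma<p$.** Theorem 1 gives at least two roots for large $\lambda$. Consider any sequence of roots with $\lambda\to\infty$.

If the roots lie in $(m_0,m_0+1]$, then $m\to m_0$. Choose $\varepsilon>0$ such that $Q\ge4p$ for $s\le\varepsilon$ and $m_0<m\le m_0+\varepsilon$. By (9) and (10), $\pi([\varepsilon,1])\le C\lambda^{-1/p}$. The integral in (11) is at most $1-4\pi([0,\varepsilon])$, which is eventually negative.

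If the roots lie in $[m_0+1,\infty)$, then $m\to\infty$. Now $D$ is comparable to $m^\gamma(1-s)$, uniformly in $s$. By (9), the density of $\pi$ is at most $C(1-s)^{-1/\beta}$. Also $e(\lambda D)Q\to\gamma/p$ boundedly on $[0,1)$. By dominated convergence, the integral in (11) tends to $1-\gamma/p>0$.

So, for large $\lambda$, we have $\Theta_\lambda'<0$ at every root in the first interval and $\Theta_\lambda'>0$ at every root in the second. Each interval therefore contains at most one root. ∎

## 6. Proof of Theorem 5

The phenomenon cannot occur for the $p$-Laplacian with constant $p>\gamma$. If $u$ solves (1) at $\lambda$ and $k\ge1$, then $ku$ is a subsolution at $k^{p-\beta}\lambda$. By Lemma 10, the parameters admitting a nontrivial solution then form a half-line.

We construct an exponent for which the radial equation reduces, in a limit, to relations between two numbers.

**Constants.** Let $f(t)=t^{\gamma-1}-t^{\beta-1}$. Then $f\ge-1$, $f(1)=0$ and $f'(1)=\gamma-\beta>0$. Put
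$$
s=3\gamma,\qquad b=(3\delta)^s,\qquad \mu_1=\frac{b}{3(\gamma-\beta)\delta}.
$$
As $\delta\downarrow0$, we have $\mu_1\to0$, $\mu_1f(1+\delta)/b\to\frac13$ and $\mu_1f(1-2\delta)/b\to-\frac23$. So for small $\delta$,
$$
\mu_1<1,\qquad \mu_1f(1+\delta)>\tfrac5{16}b,\qquad \mu_1f(1-2\delta)>-\tfrac34b. \tag{12}
$$
For small $\delta$ there is also no pair $(y,z)$ satisfying
$$
0\le z\le1-\delta\le y\le1+\delta,\qquad -f(z)\le(y-z)^s\le4f(y). \tag{13}
$$
Indeed, suppose such pairs exist along a sequence $\delta\to0$. Then $y\to1$, and the last inequality forces $z\to1$. Since $y-z\le2(1-z)$, we get $-f(z)\le2^s(1-z)^s$ with $z<1$. This contradicts $f'(1)>0$ and $s>1$.

Fix $\delta$ with both properties.

**Domain and exponent.** Let $n$ be a large integer. Divide an interval $[0,\ell]$ into consecutive closed intervals $J_1,\dots,J_5$, separated by four gaps of length $1/n$. Choose a smooth function $P\ge\gamma$ on $[0,\ell]$. The lengths, and the values of $P$, are as follows.

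| | $J_1$ | $J_2$ | $J_3$ | $J_4$ | $J_5$ |
|---|---|---|---|---|---|
| length | $1+\delta$ | $4n^2$ | $n$ | $n^2$ | $1-\delta$ |
| $P$ | $n$ | $\gamma$ | $3\gamma$ | $\gamma$ | $n$ |

Let $\Omega=\{n^3<|x|<n^3+\ell\}$; if $N=1$, keep only the positive component. Put
$$
t=|x|-n^3,\qquad p(x)=1+P(t),\qquad \omega(t)=(1+t/n^3)^{N-1},\qquad \lambda=\mu n^{-3\gamma-2}.
$$
Then $\omega\ge1$, and $\omega\to1$ uniformly as $n\to\infty$. For radial $u$, define the scaled flux $\sigma=n^{3\gamma}\omega|u'|^{P-1}u'$. The equation becomes
$$
u'=\operatorname{sgn}(\sigma)\big(n^{-3\gamma}|\sigma|/\omega\big)^{1/P}, \tag{14}
$$
$$
-\sigma'=\mu n^{-2}\omega f(u). \tag{15}
$$
If $\sigma$ is bounded independently of $n$, then (14) alone has three consequences.

- **(i)** For large $n$, $|u'|\le1$ everywhere. The oscillation of $u$ on $J_2$, on $J_4$ and on each gap is $O(1/n)$.
- **(ii)** If $\sigma$ tends uniformly to a constant $\sigma_3$ on $J_3$, then $nu'\to\operatorname{sgn}(\sigma_3)|\sigma_3|^{1/s}$ uniformly there.
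- **(iii)** If $\sigma$ tends uniformly to a nonzero constant on $J_1$ or $J_5$, then $u'$ tends uniformly to the sign of that constant there.

**Existence at $\mu=\mu_1$.** Define a continuous piecewise affine function $\sigma$ by $\sigma(0)=b/4$ and
$$
n^2\sigma'=-\tfrac5{16}b\ \text{ on }J_2,\qquad n^2\sigma'=\tfrac34b\ \text{ on }J_4,\qquad n^2\sigma'=2\ \text{ elsewhere}.
$$
Then $\sigma$ tends uniformly to $b/4$, $-b$ and $-b/4$ on $J_1$, $J_3$ and $J_5$ respectively. Define $w$ by (14) and $w(0)=0$. By (i)–(iii),
$$
w\to1+\delta\ \text{ on }J_2,\qquad w\to1-2\delta\ \text{ on }J_4,\qquad w(\ell)\to-\delta.
$$
For large $n$, the function $w$ is therefore positive up to a first zero $t_1\in(0,\ell)$, and $\sigma(t_1)\le0$. By (12), $f\ge-1$ and $\omega\le2$,
$$
-\sigma'\le\mu_1n^{-2}\omega f(w)\quad\text{a.e. on }(0,t_1).
$$
For a test function $\varphi\ge0$, integration by parts along almost every ray gives
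$$
\int_0^{t_1}\sigma\,\partial_t\varphi=\sigma(t_1)\varphi(t_1)-\int_0^{t_1}\sigma'\varphi\le\mu_1n^{-2}\int_0^{t_1}\omega f(w)\varphi.
$$
Hence $w\mathbf 1_{(0,t_1)}$ is a nonzero nonnegative subsolution in $E$. Lemma 10 gives a nontrivial solution at $\lambda_1=\mu_1n^{-3\gamma-2}$.

**Nonexistence at $\mu=1$.** Suppose a nontrivial solution exists for infinitely many $n$. The greatest solution $u$ from Lemma 10 is then nontrivial. It is radial, since rotations map solutions to solutions. So $u$ and $\sigma$ are $C^1$ on $[0,\ell]$, satisfy (14) and (15), and
$$
u(0)=u(\ell)=0,\qquad \sigma(0)\ge0\ge\sigma(\ell).
$$
Moreover $\max u>1$. Otherwise $f(u)\le0$, and testing with $u$ gives $u=0$.

The flux $\sigma$ vanishes somewhere, $\ell=O(n^2)$, and $\int_0^\ell n^{-3\gamma/P}dt\le C$. So (15) and (14) give
$$
\|\sigma\|_\infty\le C(1+\|u\|_\infty^{\gamma-1}),\qquad \|u\|_\infty\le C(1+\|\sigma\|_\infty)^{1/\gamma}.
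$$
Thus $u$ and $\sigma$ are bounded independently of $n$. By (15), the oscillation of $\sigma$ on $J_1$, $J_3$, $J_5$ and each gap is $O(1/n)$.

Pass to a subsequence along which $\sigma$ tends to a constant $\sigma_j$ on $J_j$ for $j=1,3,5$, and $u$ tends to constants $y$ on $J_2$ and $z$ on $J_4$. All these limits are uniform, and $\sigma_1\ge0\ge\sigma_5$. Integrating (15) over $J_2$ and $J_4$, and using (ii), gives
$$
\sigma_1-\sigma_3=4f(y),\qquad \sigma_3-\sigma_5=f(z),\qquad z-y=\operatorname{sgn}(\sigma_3)|\sigma_3|^{1/s}. \tag{16}
$$
Since $|u'|\le1$, we have $y\le1+\delta$ and $0\le z\le1-\delta$.

We claim that $y\ge1-\delta$. Suppose not. On $[0,1]$ we have $u\le1$. On $[1,1+\delta]$ we have $u\le y+\delta+o(1)<1$. On the rest of $[0,\ell]$, (i) and (ii) give $u\le1-\delta+o(1)$. This contradicts $\max u>1$, and proves the claim.

Therefore $y\ge z$ and $\sigma_3=-(y-z)^s$. By (16) and the signs of $\sigma_1$ and $\sigma_5$,
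$$
-f(z)\le(y-z)^s\le4f(y).
$$
So $(y,z)$ satisfies (13), which is impossible.

For all large $n$ there is thus no nontrivial solution at $\lambda_2=n^{-3\gamma-2}>\lambda_1$. Fix such an $n$. Corollary 3 gives two nontrivial solutions for all large $\lambda$. ∎
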